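\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of the multitype Lamperti representation]
{Counting genealogies: a short proof of the Lamperti representation of multitype forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaumont proved that the $d^2$ processes which count the births and deaths in a $d$-type
branching forest are time changes of $d$ independent compound Poisson processes, stopped
at a multivariate first passage time. We derive this theorem and its converse from a single
identity between finite dimensional densities. The same product of population sizes appears
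on one side as a number of genealogies and on the other as the determinant of a triangular
matrix. The proof uses no discretisation, no martingale and no Markov property, and the
progeny distribution is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Lamperti's representation \cite{la} turns a branching process into a L\'evy process by
measuring time with a clock whose speed is the size of the population. Several proofs are
given in \cite{clu}. A population with $d$ types needs $d$ clocks. Chaumont \cite{ch} showed
that a continuous time, $\Z_+^d$-valued branching process $Z$ started at $x$ satisfies
\begin{equation}\label{eq}
Z_t=x+\sum_{i=1}^d X^{(i)}\Big(\int_0^t Z^{(i)}_s\,ds\Big),
\end{equation}
where the $X^{(i)}$ are independent compound Poisson processes. His theorem says more. The
$i$-th term of the sum is the contribution of the individuals of type $i$ in the underlying
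forest, the $X^{(i)}$ are stopped at the first passage time of their sum at $-x$, and the
correspondence is invertible. He proves it by coding discrete forests through the breadth
first search, deducing a representation in discrete time, and then discretising the edge
lengths and passing to the limit.

Equation \eqref{eq} can be reached in other ways. One is martingale theory, through Meyer's
theorem on time changes of point processes \cite{me}, which has a short proof by Brown and
Nair \cite{bn}, or through the multiparameter time changes of Kurtz \cite{ku}. The
representation was extended to affine processes in \cite{gt,cpu}. A more elementary way,
familiar from the simulation of chemical reactions \cite{gb,an}, is to solve the equation
jump by jump. One then follows by induction the conditional law of the times left on the
clocks, and compares the resulting Markov chain with the one given by the forest.

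The proof below needs neither martingales nor this induction on conditional laws. We write
down the density of the first $n$ events, once for the forest and once for the solution of
\eqref{eq}. Let $p_m$ be the number of individuals of the relevant type just before the
$m$-th event. In the forest, there are $p_1\cdots p_n$ ways of choosing who dies. In the
equation, the event times are mapped to the Poisson points by a triangular matrix with
determinant $p_1\cdots p_n$. All the other factors coincide, and both directions of the
theorem follow.

Triangular changes of variables are an old tool in this subject. When there is one type and
no birth, the theorem is R\'enyi's representation of exponential order statistics \cite{re},
and our computation is its textbook proof. The closest earlier argument that we know is that
of Brown, Barbieri, Ventura, Kass and Frank \cite{bb}, who use a triangular Jacobian to rescale
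a point process with a given conditional intensity. See \cite{gh,tw} for multivariate and
marked versions of their result. Here we match this Jacobian with the number of genealogies,
so that the intensity of the forest never has to be identified. Moreover, we compare the
two laws in the time scale of the forest, so that extinction, idle clocks and explosion
require no separate computation.

The theorems are stated in Section \ref{main}. Section \ref{det} contains the pathwise facts
about equation \eqref{eq}. The two densities are computed in Section \ref{random}, where the
proofs are completed.

\section{Main results}\label{main}

Let $[d]=\{1,\dots,d\}$ and let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. Vectors are
compared coordinate by coordinate. We fix $x\in\Z_+^d$, rates $\lambda_1,\dots,\lambda_d>0$
and arbitrary probability measures $\nu_1,\dots,\nu_d$ on $\Z_+^d$.

For $i\in[d]$, let $\sigma_{i,1}<\sigma_{i,2}<\cdots$ be the points of a Poisson process with
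rate $\lambda_i$ on $(0,\infty)$, and give each $\sigma_{i,r}$ a mark $\eta_{i,r}$ with law
$\nu_i$. The Poisson processes and the marks are all independent. We denote this family of
marked points by $X$, and define the compound Poisson processes
\[
X^{(i)}(s)=\big(X^{i,1}(s),\dots,X^{i,d}(s)\big)
=\sum_{r:\,\sigma_{i,r}\le s}(\eta_{i,r}-e_i),\qquad s\ge0.
\]
Marks equal to $e_i$ produce no jump. Thus the nonzero jumps have the law called $\mu_i$ in
\cite{ch}, and they occur at rate $\lambda_i(1-\nu_i(e_i))$. This is how the rate $\lambda_i$
in \cite{ch} must be understood when $\nu_i(e_i)>0$.

The negative jumps of $X^{j,j}$ are equal to $-1$. For $i\ne j$, the process $X^{i,j}$ is
nondecreasing, and we write $X^{i,j}(\infty)$ for its limit. For $s\in[0,\infty]^d$ and $j$
such that $s_j<\infty$, set
\[
f_j(s)=x_j+\sum_{i=1}^dX^{i,j}(s_i)\in\Z\cup\{\infty\}.
\]

\begin{proposition}\label{passage}
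Among the $s\in[0,\infty]^d$ such that $f_j(s)=0$ whenever $s_j<\infty$, there is a smallest
one. It is denoted by $T_x=(T_x^{(1)},\dots,T_x^{(d)})$ and called the first passage time
at $-x$.
\end{proposition}

\noindent By the \emph{stopped processes} we mean $s\mapsto X^{(i)}(s\wedge T_x^{(i)})$,
$i\in[d]$.

We now describe the \emph{branching forest with edge lengths} $F$ issued from $x$. Potential
individuals are the nonempty words $u$ on the alphabet $[d]\times\{1,2,\dots\}$. The type
$i(u)$ of $u$ is the first component of its last letter. Each $u$ has an exponential life time
$\ell_u$ with parameter $\lambda_{i(u)}$ and an offspring vector $\xi_u$ with law $\nu_{i(u)}$,
all these variables being independent. The roots $(i,r)$, $r\le x_i$, are born at time $0$. An
individual $u$ born at time $b_u$ is alive on $[b_u,b_u+\ell_u)$, and at its death it is
replaced by its children $u(j,r)$, $j\in[d]$, $r\le\xi_u^{(j)}$.

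Almost surely no two individuals die together, since the difference between their death times
is a nonzero linear form in finitely many life times. After finitely many deaths the population
is finite, so there is a next death unless it is extinct. Let $\zeta$ be the limit of these
successive death times, with $\zeta=\infty$ in case of extinction.

\begin{definition}
For $t<\zeta$, let $Z_t^{(i)}$ be the number of individuals of type $i$ alive at time $t$, let
$A_t^{(i)}=\int_0^tZ_s^{(i)}\,ds$, and let
\[
(Z_t^{i,1},\dots,Z_t^{i,d})=x_ie_i+\sum_u(\xi_u-e_i),
\]
where $u$ runs over the individuals of type $i$ who die during $[0,t]$.
\end{definition}

These are the processes of \cite[Definition 2.3]{ch}, and $Z^{(j)}=\sum_iZ^{i,j}$. If
$\zeta<\infty$, one of these sums reads $\infty-\infty$ from time $\zeta$ on. The statements of
\cite{ch}, written for all $t\ge0$, therefore concern the case $\zeta=\infty$. The next two
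results are Theorems 2.4 and 2.5 of \cite{ch}, in a form which also allows for explosion.

\begin{thm}\label{direct}
Let the forest $F$ be given. On an extension of the probability space there is a family $X$
with the above law such that, almost surely:
\begin{itemize}
\item[$1.$] For all $i,j\in[d]$ and $t<\zeta$,
\begin{equation}\label{rep}
Z_t^{i,j}=x_i{\bf 1}_{\{i=j\}}+X^{i,j}\big(A^{(i)}_t\big).
\end{equation}
In particular $Z$ solves \eqref{eq} on $[0,\zeta)$.
\item[$2.$] For all $t<\zeta$ we have $A_t\le T_x$, so that \eqref{eq} and \eqref{rep} also hold
with the stopped processes. If $\zeta=\infty$, then $A_\infty=T_x$.
\item[$3.$] Whether or not the $X^{(i)}$ are stopped, $Z$ is the unique maximal solution of
\eqref{eq}. Hence the stopped processes determine $\zeta$ and the $Z^{i,j}$. If $\zeta=\infty$,
they are in turn determined by the $Z^{i,j}$.
\end{itemize}
\end{thm}

\begin{thm}\label{converse}
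Let the processes $X^{(i)}$, or only the stopped processes, be given. On an extension of the
probability space there is a branching forest with edge lengths, issued from $x$, with progeny
distributions $\nu_i$ and rates $\lambda_i$, for which assertions $1$--$3$ hold almost surely.
\end{thm}

The formula for the density of $T_x$ in \cite{ch} is a separate result, deduced there from the
ballot theorem of \cite{cl}. It is neither used nor reproved here.

\section{The deterministic setting}\label{det}

In this section a realisation of $X$ is fixed, with $\sigma_{i,r}\to\infty$ as $r\to\infty$.

\subsection{Solving the equation}
A \emph{solution} of \eqref{eq} is a locally integrable function $z:[0,b)\to\R_+^d$, where
$b\le\infty$, which satisfies \eqref{eq} for every $t<b$. Its \emph{clocks} are the coordinates of
$a_t=\int_0^tz_s\,ds$, so that the equation reads $z^{(j)}_t=f_j(a_t)$, $j\in[d]$. The following
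construction is the usual one, see \cite{an} and \cite[Lemma 4.3]{ch}.

\begin{lemma}\label{solve}
There is a solution $z$, defined on an interval $[0,\zeta_X)$, of which every solution is a
restriction. It is a right continuous, $\Z_+^d$-valued step function.
\end{lemma}

\begin{proof}
Start with $\tau_0=0$ and $z_0=x$. From time $\tau_{m-1}$, run the clocks at the constant
speeds $z_{\tau_{m-1}}$ until the first time $\tau_m$ at which some clock $i$ reaches a new
point $\sigma_{i,r}$, and define $z_{\tau_m}$ by \eqref{eq}. If all the speeds vanish, put
$\tau_m=\tau_{m+1}=\dots=\infty$. At each step the coordinate $j$ decreases by at most $1$,
and only if clock $j$ was running, so $z$ stays in $\Z_+^d$. This gives a solution up to
$\zeta_X=\lim\tau_m$. If $\zeta_X<\infty$, infinitely many points have been reached. Then some
clock tends to infinity, and $z$ cannot be extended.

Suppose that the clocks of two solutions agree on $[0,t]$. Clocks are continuous and
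nondecreasing, and each $X^{(i)}$ is constant on a right neighbourhood of any point. So both
solutions are equal to the same constant on some interval $[t,t+\varepsilon)$. By continuity
the clocks, and hence the solutions, agree wherever both are defined.
\end{proof}

\subsection{The first passage time}
As in \cite{cl,ch,cm}, we use the monotonicity of the $X^{i,j}$ for $i\neq j$. If $s'_j<\infty$,
it gives
\begin{equation}\label{mono}
s\le s'\ \text{ and }\ X^{j,j}(s_j)=X^{j,j}(s'_j)\quad\Longrightarrow\quad f_j(s)\le f_j(s').
\end{equation}

\begin{proof}[Proof of Proposition \ref{passage}]
We follow Tarski's fixed point argument \cite{ta}. Let $S$ be the set of $s\in[0,\infty]^d$ such
that $f_j(s)\le0$ whenever $s_j<\infty$. It contains $(\infty,\dots,\infty)$. Let $T$ be its
coordinatewise infimum. If $T_j<\infty$, we can choose $s\in S$ with $s_j$ so close to $T_j$ that
$X^{j,j}(s_j)=X^{j,j}(T_j)$, and \eqref{mono} gives $f_j(T)\le0$. Thus $T\in S$. Suppose that
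$f_j(T)<0$. Then $T_j>0$, and a small decrease of $T_j$ raises $f_j$ by at most $1$ and raises
no other $f_l$. The new point is still in $S$, which contradicts the definition of $T$. Hence
$T_x=T$ has the required properties.
\end{proof}

\begin{lemma}\label{stop}
The clocks of $z$ satisfy $a_t\le T_x$ for $t<\zeta_X$, and $z$ is also the unique maximal
solution of \eqref{eq} driven by the stopped processes. If $\zeta_X=\infty$, then
$a_\infty=T_x$ and every bounded clock is eventually constant.
\end{lemma}

\begin{proof}
If the inequality fails, let $t<\zeta_X$ be the last time at which it holds. Some clock $j$
exceeds $T_x^{(j)}$ immediately after $t$, so $a^{(j)}_t=T^{(j)}_x$ and $z^{(j)}_t>0$. But
\eqref{mono} gives $z_t^{(j)}=f_j(a_t)\le f_j(T_x)=0$, a contradiction. Therefore $z$ solves the
stopped equation, to which the uniqueness argument of Lemma \ref{solve} applies unchanged.

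Now let $\zeta_X=\infty$ and $a_\infty^{(j)}<\infty$. Clock $j$ reaches finitely many points, so
$z^{(j)}$ is eventually nondecreasing. Being nonnegative and integrable, it is eventually $0$.
Thus all bounded clocks are eventually constant, and consequently
$f_j(a_\infty)=\lim_{t\to\infty}f_j(a_t)=0$ for each such $j$. The minimality of $T_x$ gives
$a_\infty\ge T_x$.
\end{proof}

\section{The random setting}\label{random}

\subsection{Histories}
A \emph{history} is a finite or infinite sequence of triples $(t_m,i_m,k_m)$ in
$(0,\infty)\times[d]\times\Z_+^d$, with $t_1<t_2<\cdots$, such that the vectors
\[
y_0=x,\qquad y_m=y_{m-1}+k_m-e_{i_m}
\]
satisfy $p_m:=y_{m-1}^{(i_m)}\ge1$ for all $m$. With $t_0=0$, we also set
\[
c_m=\sum_{l=1}^m(t_l-t_{l-1})\,y_{l-1}\in\R_+^d .
\]

The history $H(F)$ lists the time, the type and the offspring vector of the successive deaths
in $F$ before $\zeta$. The history $H(X)$ lists, for each finite $\tau_m$, $m\ge1$, in the proof
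of Lemma \ref{solve}, the time $\tau_m$, the clock which reaches a point at that time, and the
mark of this point. Should two clocks reach points simultaneously, we end $H(X)$ just before
this tie. In both cases, $y_m$ is the population at time $t_m$ and $c_m$ is its integral over
$[0,t_m]$.

\begin{lemma}\label{key}
The histories $H(F)$ and $H(X)$ have the same law. Almost surely, no tie occurs.
\end{lemma}

\begin{proof}
Fix $n\ge1$, pairs $(i_m,k_m)_{m\le n}$ such that $p_1,\dots,p_n\ge1$, and a Borel set
$B\subset\{t\in\R^n:0<t_1<\dots<t_n\}$. We claim that each of the two histories begins with
$(t_m,i_m,k_m)_{m\le n}$, for some $t\in B$, with probability
\begin{equation}\label{density}
p_1\cdots p_n\int_Bw(t)\,dt,\qquad\text{where}\quad
w(t)=\prod_{m=1}^n\lambda_{i_m}\nu_{i_m}(k_m)\;\prod_{i=1}^de^{-\lambda_ic_n^{(i)}}.
\end{equation}

\smallskip
\emph{The forest.} Choose the individuals $u_1,\dots,u_n$ who die in turn. Once
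$u_1,\dots,u_{m-1}$ have been replaced by their offspring $k_1,\dots,k_{m-1}$, there are $p_m$
candidates for $u_m$. So there are $p_1\cdots p_n$ choices, and they give disjoint events.

Fix one choice, and let $V$ consist of the roots and of the children of $u_1,\dots,u_n$. The
birth time $b_u$ is $0$ for a root and $t_m$ for a child of $u_m$. The time lived by $u\in V$
during $[0,t_n]$ is $g_u=t_m-b_u$ if $u=u_m$, and $g_u=t_n-b_u$ if $u$ is none of the $u_m$. Our
event is that, for some $t\in B$,
\[
\xi_{u_m}=k_m\ \text{ and }\ \ell_{u_m}=g_{u_m}\ \text{ for }m\le n,\qquad
\ell_u>g_u\ \text{ for the other }u\in V.
\]
Since $u_m$ is born at one of the times $t_0,\dots,t_{m-1}$, the linear map
$t\mapsto(g_{u_m})_{m\le n}$ is triangular with unit diagonal. By independence, the event has
probability
\[
\int_B\;\prod_{m=1}^n\lambda_{i_m}\nu_{i_m}(k_m)\;\prod_{u\in V}e^{-\lambda_{i(u)}g_u}\,dt.
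\]
The times $g_u$ lived by the individuals of type $i$ add up to $c_n^{(i)}$, so the integrand is
$w(t)$. Summing over the choices gives \eqref{density}.

\smallskip
\emph{The equation.} Put $s_m=c_m^{(i_m)}$. Then $H(X)$ begins with $(t_m,i_m,k_m)_{m\le n}$ if
and only if the following holds:
\begin{itemize}
\item[$(*)$] for each $i$, the marked points of the $i$-th Poisson process in $(0,c_n^{(i)}]$ are
exactly the $(s_m,k_m)$ such that $m\le n$ and $i_m=i$.
\end{itemize}
The condition is necessary, because these are the points reached by clock $i$ up to time $t_n$.
Conversely, assume $(*)$. When run at speed $y_{m-1}^{(i)}$ from $t_{m-1}$ to $t_m$, clock $i$
sweeps the interval $(c_{m-1}^{(i)},c_m^{(i)}]$. Since $p_l\ge1$, each $s_l$ lies in the interval
swept by clock $i_l$ at step $l$, and is its right endpoint. So the only point met at step $m$ is
$s_m$, at time $t_m$, and the construction of Lemma \ref{solve} follows the given history.

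The first $r$ points of a Poisson process with rate $\lambda$ have density
$\lambda^re^{-\lambda v_r}$ on $\{0<v_1<\dots<v_r\}$, and the next gap exceeds $c-v_r\geq0$ with
probability $e^{-\lambda(c-v_r)}$. The product is $\lambda^re^{-\lambda c}$, which for $r=0$ is
also the probability that $(0,c]$ contains no point. Multiplying over the $d$ processes and
including the marks, we find that $(*)$ has weight $w(t)\,ds_1\cdots ds_n$. Finally, $s_m$ is a
linear function of $t_1,\dots,t_m$ in which $t_m$ has coefficient $p_m$. The map $t\mapsto s$ is
therefore one-to-one, with determinant $p_1\cdots p_n$, and integration over the image of $B$
gives \eqref{density} again.

\smallskip
The events ``there are at least $n$ terms, and the first $n$ lie in a given Borel set'' form a
$\pi$-system which generates the $\sigma$-field on histories. Hence the two laws are equal. In
particular $H(X)$, like $H(F)$, is almost surely infinite or ends with population $0$. This is not
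the case for a history ended by a tie, since some clocks are then running.
\end{proof}

\subsection{Proof of Theorem \ref{direct}}
We use a standard fact of measure theory, the transfer theorem \cite[Theorem 6.10]{ka}. If $(U,W)$
is a pair of random elements of Borel spaces and $U'$ has the law of $U$, then on an extension of
the space carrying $U'$ there is $W'$ such that $(U',W')$ has the law of $(U,W)$.

By Lemma \ref{key} we may take $(U,W)=(H(X),X)$ and $U'=H(F)$. This yields a copy of $X$, still
denoted by $X$, such that almost surely $H(X)=H(F)$ and there is no tie. Let $(t_m,i_m,k_m)_m$ be
the common history. Then $\zeta=\zeta_X$ and, for $t<\zeta$ and $i\in[d]$,
\[
(Z^{i,1}_t,\dots,Z_t^{i,d})-x_ie_i=\sum_{m:\;t_m\le t,\;i_m=i}(k_m-e_i)=X^{(i)}\big(a_t^{(i)}\big).
\]
Summing over $i$ gives $Z=z$. Hence $A=a$, and assertion 1 follows. Assertion 2 and the
uniqueness in assertion 3 are now Lemmas \ref{solve} and \ref{stop}. The stopped processes thus
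determine $\zeta$, $Z$ and $A$, and then the $Z^{i,j}$ through \eqref{rep}.

In the other direction, the $Z^{i,j}$ determine $Z$ and $A$. If $\zeta=\infty$, then by Lemma
\ref{stop} the continuous function $A^{(i)}$ takes every finite value $s\in[0,T_x^{(i)}]$, and
\[
X^{i,j}(s)=Z^{i,j}_t-x_i{\bf 1}_{\{i=j\}}\quad\text{for any $t$ such that }A_t^{(i)}=s.
\]
This recovers the stopped processes.\qed

\subsection{Proof of Theorem \ref{converse}}
Let $W=(F,X)$ be the pair constructed above, and let $U$ be the corresponding family of processes
$X^{(i)}$, or of stopped processes, as the case may be. The given family $U'$ has the law of $U$.
The transfer theorem provides a pair $(F',X')$ with the law of $(F,X)$ whose processes, stopped or
not, are the given ones. Then $F'$ is the required forest.\qed

\medskip
The proof of Lemma \ref{key} also shows what the representation forgets. Given the first $n$ terms
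of the history, the $p_1\cdots p_n$ genealogies are equally likely. This accounts for the uniform
choices made in the construction of the forest in \cite{ch}.

\end{document}
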